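# Kac–Moody algebras and the algebraic test for quad-graph equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic test of Habibullin and Gudkova selects the quad-graph equations whose Lie ring of characteristic vector fields grows slowly. It has been carried out for two classes, each containing one unknown function of one variable. We carry it out for an arbitrary nondegenerate equation $u_{1,1}=f(u,u_1,\bar u_1)$. The equation determines two numbers $r,s$, computed from Wronskians, and passes the test if and only if $rs\le4$. The graded ring is then the positive part of a rank two Kac–Moody algebra of finite or affine type. Otherwise the dimensions grow at least quadratically. We also prove that all ABS equations pass the test and that the ring of a generic multi-affine equation is free, and we classify completely the equations $u_{1,1}+au=g(u_1+b\bar u_1)$ passing the test.

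*Keywords:* quad-graph equations, classification, characteristic vector fields, test Lie ring, Cartan matrix, Serre relations.

## 1 Introduction

We consider equations
$$u_{1,1}=f(u,u_1,\bar u_1)\tag{1}$$
for a function $u=u(m,n)$ on the square lattice. Here $u_1$, $\bar u_1$ and $u_{1,1}$ are its values at $(m+1,n)$, $(m,n+1)$ and $(m+1,n+1)$. The function $f$ is locally analytic and none of its three partial derivatives vanishes identically, so (1) can be solved for any vertex of the square.

Integrable cases of (1) are usually detected by consistency around the cube [3], higher symmetries [4] or algebraic entropy [5]. Another approach comes from the characteristic Lie algebras of hyperbolic PDEs [6], whose slow growth was proposed as a classification tool in [7]; see the survey [8]. Millionshchikov [9] identified these algebras for the sinh-Gordon and Tzitzeica equations in terms of $A_1^{(1)}$ and $A_2^{(2)}$.

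Habibullin and Gudkova [1] attached a *test ring* to (1) and conjectured that it grows slowly for every integrable equation. They applied the resulting test to $u_{1,1}-u=g(u_1-\bar u_1)$ in [1] and to $u_{1,1}+u=g(u_1+\bar u_1)$ in [2]. The ring of one family found in [1] was left undetermined, and exponential growth in the generic case was stated without proof. We know of no wider classification by this test.

In this article $f$ is an arbitrary function of three variables. From [1] we take the device of conjugating a relation between commutators by the shift. The new observation is that the second term of the conjugation formula consists of the lowering operators of a contragredient Lie algebra. Its Cartan matrix is read off from $f$, and Kac's theory [10] then controls commutators of all lengths at once.

Section 2 constructs the Cartan matrix. The main result, Theorem 2, is proved in Section 3. Section 4 gives examples, including two which show that nondegeneracy cannot be omitted. Section 5 treats multi-affine equations, and Section 6 treats a class containing those of [1] and [2].

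## 2 Characteristic vector fields and Cartan matrices

Fix two neighbouring rows and write $u_m=u(m,n)$, $v_m=u(m,n-1)$, $u=u_0$, $v=v_0$. They are related by $u_{m+1}=f(v_m,v_{m+1},u_m)$. As independent variables one can take either $v$ and all $u_m$, or $u$ and all $v_m$. The characteristic vector fields are $X=\partial/\partial v$ in the first system and $Y=\partial/\partial u$ in the second.

Let $D$ be the shift $m\to m+1$, and write $\phi_m=D^m\phi$ for shifted functions. Put $p=Xv_1$ and $q=Yu_1$. These are nonzero functions of $u,u_1,v$, and
$$Y=\sum_m\alpha_m\frac{\partial}{\partial u_m},\qquad X=\sum_m\beta_m\frac{\partial}{\partial v_m},$$
where $\alpha_0=\beta_0=1$, $\alpha_{m+1}=q_m\alpha_m$ and $\beta_{m+1}=p_m\beta_m$. Hence
$$DXD^{-1}=p^{-1}X,\qquad DYD^{-1}=q^{-1}Y.\tag{2}$$
Exchanging the two rows exchanges $X$ with $Y$ and $p$ with $q$.

As in [1], functions are locally analytic, depend on finitely many variables and are considered at generic points. Let $K$ be any field of such functions which contains $\mathbb C,p,q$ and is closed under $X,Y,D^{\pm1}$.

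The *test ring* $T$ is the $K$-span of $X$, $Y$ and their multiple commutators. Let $V_k$ be the span of the commutators with at most $k+1$ factors, with $V_{-1}=0$, and put
$$\Delta(k)=\dim V_{k+1}-\dim V_k.$$
These dimensions are ranks of matrices, so they do not depend on the choice of $K$.

**Algebraic test** [1]. *The equation passes the test if $\Delta(k)\le1$ for infinitely many $k$.*

Exchanging $m$ and $n$ gives a second ring, to which everything below applies equally.

**Lemma 1.** *If $c\ne0$ and $cD\phi-\phi$ are functions of $u,u_1,v$, then $\phi$ is a function of $u,v$.*

**Proof.** If the highest variable in $\phi$ is $u_j$ with $j\ge1$, then $cD\phi-\phi$ depends on $u_{j+1}$. If the lowest is $u_j$ with $j\le-1$, it depends on $u_j$. ∎

Put $Z_k=\operatorname{ad}_X^kY=\sum_m(X^k\alpha_m)\,\partial/\partial u_m$. Let $r\le\infty$ be the largest number for which $X,Z_0,\dots,Z_r$ are linearly independent. Define $s$ in the same way with $X$ and $Y$ exchanged. Each of the conditions $r=0$ and $s=0$ means that $[X,Y]\in V_0$.

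Introduce the Wronskians
$$W_k=\det(X^i\alpha_j)_{0\le i,j\le k},\qquad \widetilde W_k=\det(Y^i\beta_j)_{0\le i,j\le k}.$$

**Lemma 2.** *The number $r+1$ is the dimension of the span of all $\alpha_m$ over the functions independent of $v$. Any $r+1$ consecutive $\alpha_m$ are independent, and $r<k$ if and only if $W_k=0$. The same holds for $s$, $\beta_m$, $\widetilde W_k$.*

**Proof.** Both numbers in the first statement equal the rank of the matrix $(X^i\alpha_m)$. Suppose that $k+1$ consecutive $\alpha_m$ are dependent over $\ker X$. The shift preserves $\ker X$, and $D^l\alpha_m=\alpha_{m+l}/\alpha_l$. So the shifts of the dependence form a recurrence of order at most $k$ with nonzero extreme coefficients. The span then has dimension at most $k$, and the remaining statements follow. ∎

For $c\in K$ let $H_c$ be the complex vector space $K/(cD-1)K$. We attach to the equation two *rows* of classes,
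$$\big([X\log p],[X\log q]\big)\in H_p^2,\qquad \big([Y\log p],[Y\log q]\big)\in H_q^2 .$$
By (2), $X\log(D\phi/\phi)=(pD-1)X\log\phi$, and similarly for $Y$. Therefore
$$p^iq^j=\frac{D\phi}{\phi}\ \Longrightarrow\ i[X\log p]+j[X\log q]=0,\quad i[Y\log p]+j[Y\log q]=0.\tag{3}$$
Rescaling $X\to\sigma X$, $Y\to\tau Y$ replaces $p,q$ by $p\sigma/D\sigma$, $q\tau/D\tau$. It does not change $V_k$, $r$ or $s$, and multiplication by $\sigma$ and $\tau$ identifies the old rows with the new ones.

**Definition.** The equation is *resonant* if $(p/q)^d=D\phi/\phi$ for some $d\ge1$ and $\phi\in K$. It is *degenerate* in either of two cases:

- one of its rows is zero;
- a rescaling gives $p=q$, and $[X\log p]$, $[Y\log p]$ are then linearly dependent.

A *Cartan matrix of the equation* is any complex matrix $C=(c_{ij})$ obtained by applying a linear functional on $H_p$ to the first row and one on $H_q$ to the second.

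A zero row is a strong restriction. If $X\log p=pD\phi-\phi$, then $\phi=\phi(u,v)$ by Lemma 1. A nonconstant solution $t(u,v)$ of $t_{vv}=-\phi t_v$ then obeys a linear recurrence $t_1=P(u,u_1)t+S(u,u_1)$. In the second degenerate case, a constant combination of $X$ and $Y$ has a zero row.

We next recall some algebra. Let $L=\bigoplus L_{i,j}$ be the free complex Lie algebra on $e_1,e_2$, graded by the degrees in these generators. We call $i+j$ the *length*.

Given a matrix $C$, let $h_k$ be the derivation which multiplies $L_{i,j}$ by $ic_{k1}+jc_{k2}$. Let $F_k:L\to\mathbb Ch_k\ltimes L$ be the derivation with $F_ke_l=\delta_{kl}h_k$. On elements of length at least two, $F_k$ takes values in $L$ and depends linearly on the $k$th row of $C$. If $F_2z=0$ and $h_2z=\omega z$, induction gives
$$F_2\operatorname{ad}_{e_2}^jz=j\Big(\omega+\frac{j-1}2c_{22}\Big)\operatorname{ad}_{e_2}^{j-1}z,\tag{4}$$
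and similarly for $F_1$ and $e_1$.

Let $\mathfrak r(C)$ be the largest bigraded ideal of $L$ which lies in lengths at least two and is invariant under $F_1,F_2$. Then $\mathfrak n(C)=L/\mathfrak r(C)$ is the positive part of the contragredient Lie algebra of $C$ [10, Ch. 1]. We use the following three facts. In the last two, $C(r,s)=\begin{pmatrix}2&-r\\-s&2\end{pmatrix}$, where the integers $r,s$ are both positive or both zero.

- **(K1)** If $C$ is symmetric and $i(i-1)c_{11}+2ijc_{12}+j(j-1)c_{22}\ne0$ whenever $i,j\ge0$ and $i+j\ge2$, then $\mathfrak r(C)=0$ [11, Theorem 1]. This applies when all entries equal 1. For that matrix, no nonzero element of length at least two is killed by both $F_1$ and $F_2$.
- **(K2)** The ideal $\mathfrak r(C(r,s))$ is generated by $\operatorname{ad}_{e_1}^{r+1}e_2$ and $\operatorname{ad}_{e_2}^{s+1}e_1$ (Gabber–Kac; [10, Theorem 9.11]).
- **(K3)** The component $\mathfrak n(C(r,s))_{i,j}$ is nonzero whenever $i,j\ge1$, $2i\le rj$ and $2j\le si$ [10, Lemma 5.3].

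For $w\in K\otimes L$ let $\hat w$ be the vector field obtained by substituting $X,Y$ for $e_1,e_2$. The space $\operatorname{gr}T=\bigoplus V_k/V_{k-1}$ is a Lie algebra over $K$, known in geometry as the Tanaka symbol. It is the quotient of $K\otimes L$ by a homogeneous ideal $N$, and $\Delta(k)$ is the dimension of its part of length $k+2$.

Denote by $\Phi_1,\Phi_2$ the operators $F_1,F_2$ of the $K$-valued matrix
$$\begin{pmatrix}X\log p&X\log q\\ Y\log p&Y\log q\end{pmatrix}.$$

**Lemma 3.** *For $w\in L_{i,j}$ of length $\ell\ge2$,*
$$D\hat wD^{-1}\equiv p^{-i}q^{-j}\big(\hat w-\widehat{\Phi_1w}-\widehat{\Phi_2w}\big)\pmod{V_{\ell-3}}.$$

**Proof.** For $\ell=2$ this is the identity
$$[p^{-1}X,q^{-1}Y]=(pq)^{-1}\big([X,Y]-(X\log q)Y+(Y\log p)X\big).$$
Let $\ell\ge3$, $w=[e_1,w']$ and $\chi=p^{1-i}q^{-j}$. Bracket $p^{-1}X$ with the formula for $w'$. Multiples of $X$ and of commutators of length at most $\ell-2$ can be discarded, which leaves
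$$p^{-1}\chi\big(\hat w+(X\log\chi)\hat w'-[X,\widehat{\Phi_1w'}+\widehat{\Phi_2w'}]\big).$$
This is the required expression, because $h_1w'=-(X\log\chi)w'$, $\Phi_1w=h_1w'+[e_1,\Phi_1w']$ and $\Phi_2w=[e_1,\Phi_2w']$. The case $w=[e_2,w']$ is symmetric. ∎

**Theorem 1.** *Let the equation be non-resonant or nondegenerate. Then $N=K\otimes J$ for a bigraded ideal $J\subset L$. For every Cartan matrix $C$ of the equation, $J$ is invariant under $F_1,F_2$, and hence $J\subset\mathfrak r(C)$. For a resonant nondegenerate equation $J=0$.*

**Proof.** We first show that $D\phi=\phi$ forces $\phi$ to be constant. By Lemma 1, $\phi=\phi(u,v)$. If $X\phi=0$, then $\phi(u_1)=\phi(u)$ and $\phi$ is constant, and likewise if $Y\phi=0$. Otherwise $p=X\phi/D(X\phi)$ and $q=Y\phi/D(Y\phi)$. The equation would then be resonant and, by (3), degenerate.

Choose a bihomogeneous basis of the length $\ell$ part of $L$. Select from it elements $w_\nu$ whose images form a basis of $V_{\ell-1}/V_{\ell-2}$. Each remaining element $w_\mu$ gives a relation
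$$w=w_\mu-\sum_\nu\gamma_\nu w_\nu\in N,\qquad\gamma_\nu\in K,\tag{5}$$
and these relations span $N$ in length $\ell$. Let $(i,j)$ be the bidegree of $w_\mu$, and $i_\nu$ the degree of $w_\nu$ in $e_1$. Conjugating (5) by $D$ and comparing leading terms gives
$$D\gamma_\nu=(p/q)^{i_\nu-i}\gamma_\nu.\tag{6}$$
In the non-resonant case it follows that $\gamma_\nu=0$ for $i_\nu\ne i$, and that the other $\gamma_\nu$ are constant. Thus $N=K\otimes J$ with $J$ bigraded.

Now consider the next term. In the non-resonant case let $\ell$ be arbitrary and put $M=L/J$. In the resonant case suppose that $N\ne0$, let $\ell$ be the least length of a relation, and put $M=L$.

Write $\hat w\equiv\hat y\pmod{V_{\ell-3}}$, where $y=\sum y_{i',j'}\in K\otimes M$ has length $\ell-1$. Conjugate this congruence, using Lemma 3 and (6). We obtain in $K\otimes M$
$$\Phi_1w+\Phi_2w=\sum_{i'+j'=\ell-1}\big(1-p^{i-i'}q^{j-j'}D\big)y_{i',j'},\tag{7}$$
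where $D$ acts on the coefficients.

In the non-resonant case $w\in J_{i,j}$. The components of (7) of bidegrees $(i-1,j)$ and $(i,j-1)$ are
$$\Phi_1w=(1-pD)y_{i-1,j},\qquad \Phi_2w=(1-qD)y_{i,j-1}.\tag{8}$$
Apply to the coefficients the functionals defining $C$. This gives $F_1w=F_2w=0$ in $M$, which is the invariance of $J$.

In the resonant case, (3) shows that each row consists of two equal classes, and these are nonzero by nondegeneracy. Let $F_1,F_2$ correspond to the matrix with all entries 1, and let $d$ be the least exponent of resonance.

Suppose $d\ge2$. By (6), $w$ has no components of bidegrees $(i\pm1,j\mp1)$. Its component $w'$ of bidegree $(i,j)$ is nonzero and has constant coefficients. So (8) holds for $w'$, and $F_1w'=F_2w'=0$, contrary to (K1).

Suppose $d=1$, and rescale so that $p=q$. Then $w$ has constant coefficients, and (7) reads
$$(X\log p)F_1w+(Y\log p)F_2w=(1-pD)y.$$
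The two classes are independent by nondegeneracy. So $F_1w=F_2w=0$, again contrary to (K1). ∎

## 3 Equations of the general form $u_{1,1}=f(u,u_1,\bar u_1)$

For $rs\le4$ the matrix $C(r,s)$ is of finite or affine type. Its root system [10, Chs. 6–8] gives the following dimensions of $\mathfrak n(C(r,s))$ in lengths $2,3,4,\dots$

| $\{r,s\}$ | Type | Dimensions |
|---|---|---|
| $0,0$ | $A_1\times A_1$ | $0,0,\dots$ |
| $1,1$ | $A_2$ | $1,0,0,\dots$ |
| $1,2$ | $B_2$ | $1,1,0,0,\dots$ |
| $1,3$ | $G_2$ | $1,1,1,1,0,0,\dots$ |
| $2,2$ | $A_1^{(1)}$ | $1,2$ repeated periodically |
| $1,4$ | $A_2^{(2)}$ | $1,1,1,2,1,2$ repeated periodically |

**Theorem 2.**

*a) Every equation (1) with $rs\le4$ passes the test, and $\Delta(0),\Delta(1),\dots$ do not exceed the entries of the table.*

*b) If the equation is nondegenerate and $r,s$ are finite, then $\operatorname{gr}T\cong K\otimes\mathfrak n(C(r,s))$. In particular, for $rs\le4$ the table gives $\Delta$ exactly.*

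*c) If the equation is nondegenerate and $4<rs\le\infty$, then there is $\varepsilon>0$ such that $\Delta(k)\ge\varepsilon k$ for all large $k$.*

The proof needs a comparison of $r$ with the ideal $J$.

**Lemma 4.** *For a nondegenerate equation, $\operatorname{ad}_{e_1}^ke_2\in J$ if and only if $k>r$. If $r$ is finite, then*
$$r[X\log p]+2[X\log q]=0,\qquad[X\log p]\ne0.\tag{9}$$
*The symmetric statements hold for $s$.*

**Proof.** If $k>r$, then $Z_k\in V_{k-1}$, so $\operatorname{ad}_{e_1}^ke_2\in J$.

Conversely, let $\rho+1$ be the least $k$ with $\operatorname{ad}_{e_1}^ke_2\in J$, so that $\rho\le r$. Apply $F_1$ to this element. By (4), $\rho c_{11}+2c_{12}=0$ for every Cartan matrix of the equation. Since the first row is nonzero, (9) holds with $\rho$ in place of $r$.

It remains to show that $Z_{\rho+1}$ lies in the span $U$ of $X,Z_0,\dots,Z_\rho$. By (2), $U$ is invariant under conjugation, and
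$$DZ_{\rho+1}D^{-1}\equiv p^{-\rho-1}q^{-1}Z_{\rho+1}\pmod U.$$
Lift a bihomogeneous basis of $L/J$ in lengths at most $\rho+1$ to a basis of $V_\rho$. The basis elements of degree at most one in $Y$ span $U$. All others have bidegrees $(i,j)$ with $j\ge2$ and $i<\rho$.

Suppose $Z_{\rho+1}\notin U$. Expand it modulo $U$, and take a longest basis element with a nonzero coefficient $\gamma$. Conjugation gives $D\gamma/\gamma=p^{i-\rho-1}q^{j-1}$. By (3) and the relation just proved,
$$\Big(\rho+1-i+\frac{(j-1)\rho}2\Big)[X\log p]=0.$$
This is impossible, because the numerical factor is positive. ∎

**Proof of Theorem 2.** If $r,s$ are finite, then $\operatorname{ad}_{e_1}^{r+1}e_2$ and $\operatorname{ad}_{e_2}^{s+1}e_1$ belong to $N$. By (K2), $\operatorname{gr}T$ is a quotient of $K\otimes\mathfrak n(C(r,s))$. This proves a).

For a nondegenerate equation, (9) and its counterpart for $s$ show that $C(r,s)$ is a Cartan matrix of the equation. Theorem 1 gives the opposite inclusion $J\subset\mathfrak r(C(r,s))$, which proves b).

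If $4<rs<\infty$, the cone in (K3) has nonempty interior. The number of its integer points with $i+j=k+2$ grows linearly in $k$, so c) follows from b).

Finally let $r=\infty$; the case $s=\infty$ is symmetric. Choose a Cartan matrix of the equation with nonzero second row. For $i\ge2$ the element $z=\operatorname{ad}_{e_1}^ie_2$ is nonzero in $M=L/J$ by Lemma 4, and $F_2z\in L_{i,0}=0$. For this $z$ the coefficient in (4) is
$$j\Big(ic_{21}+\frac{j+1}2c_{22}\Big).$$
Put $\delta=|c_{21}/c_{22}|$ if both entries are nonzero, and $\delta=1$ otherwise. The coefficient does not vanish for $2\le j+1\le\delta i$. By induction on $j$, we get $M_{i,j}\ne0$ whenever $i\ge2$ and $1\le j\le\delta i$. Counting these points on the line $i+j=k+2$ proves c). ∎

**Corollary of Theorem 2.** *A nondegenerate equation passes the test if and only if one of the following systems holds:*
$$W_3=\widetilde W_3=0,\qquad W_2=\widetilde W_5=0,\qquad W_5=\widetilde W_2=0.$$
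*For an arbitrary equation, each of these systems is sufficient.*

This follows from Lemma 2. The test involves commutators of unbounded length, but it is thereby reduced to explicit determinants of order at most six. The table also gives $\Delta(2)\le1$ in every case. So case iv) of the classification scheme of [1, 2], in which growth slows down only at a later step, never occurs for a nondegenerate equation passing the test.

## 4 Discrete Tzitzeica equation and other examples

In Examples 2 and 3 we put $\psi_0=1$ and $\psi_{m+1}=v_m\psi_m$.

**Example 1.** For any equation $I(u,u_1)=\tilde I(v,v_1)$ the function $q$ does not depend on $v$. Hence $r=s=0$.

**Example 2.** Adler's discrete Tzitzeica equation [12] is
$$vu_1(c^{-1}uv_1-u-v_1)+u_1+v-c=0,\qquad c\ne0,\pm1.$$
Here $q=u_1^2v(v_1-c)/(c(v-c))$. So $\alpha_m$ equals $(\psi_{m+1}-c\psi_m)/(v-c)$ up to a factor independent of $v$. The equation itself is the linear recurrence
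$$u_1(c^{-1}u-1)\psi_2+(1-uu_1)\psi_1+(u_1-c)\psi_0=0,$$
so $r\le1$. The function $q$ has a pole at $v=c$, so $r=1$. The symmetry $u\leftrightarrow v_1$, $v\leftrightarrow u_1$ gives $s=1$. The equation passes the test, with $\dim T=3$.

**Example 3.** Consider $(1+v_1)/u+u_1(1+1/v)+1=0$. With $\theta_0=1$ and $\theta_{m+1}=u_m\theta_m$ it becomes
$$\theta_0(\psi_1+\psi_2)+\theta_2(\psi_0+\psi_1)+\theta_1\psi_1=0,$$
which is a linear recurrence both for $\theta$ and for $\psi$. One finds
$$\alpha_m=\frac{\psi_m+\psi_{m+1}}{(1+v)\theta_m^2},\qquad\beta_m=\frac{\theta_m\theta_{m+1}}{u\psi_m^2}.$$
For a fixed row $v_m$, the products $\theta_0\theta_1,\theta_1\theta_2,\theta_2\theta_3$ are independent quadratic forms in $\theta_0,\theta_1$. Thus $(r,s)=(1,2)$ and $\dim T=4$.

**Example 4.** Define a quad-graph equation by eliminating $w$ from
$$u_m=w_{m+1}+\frac1{w_m},\qquad v_m=(1+w_m)\Big(1+\frac1{w_{m+1}}\Big).$$
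Let $K$ be the field of rational functions of the $w_m$, and now put $\theta_0=1$, $\theta_{m+1}=w_m\theta_m$. After rescaling,
$$X=\sum\theta_m^{-2}\frac\partial{\partial w_m},\qquad Y=\sum\theta_mw_m(1+w_m)\frac\partial{\partial w_m},\qquad p=w^{-2},\quad q=w.$$
Fields of this kind are familiar from lattice screening operators, for which Serre relations are known in other settings [13].

By the argument of Lemma 1, a rational $\phi$ is constant if $cD\phi-\phi$ and $c\ne0$ depend only on $w$. So the equation is non-resonant. Moreover, $X\log q=1/w$ is not a constant multiple of $p-1$, and $Y\log q=1+w$ is not a constant multiple of $q-1$. Hence the equation is nondegenerate.

We have
$$Yu_m=(1+u_m)(\theta_{m+2}-\theta_m),\qquad \theta_{m+2}=u_m\theta_{m+1}-\theta_m,$$
so $r$ is finite. Next write $\theta_m=y_{m+1}-y_m$. Then $v_m$ is a cross-ratio of $y_m,\dots,y_{m+3}$, and
$$X\log v_m=\frac1{(y_{m+1}-y_m)(y_{m+2}-y_m)}-\frac1{(y_{m+3}-y_{m+2})(y_{m+3}-y_{m+1})}.$$
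When all $v_m$ are fixed, $y_m=1/(c_m-\tau)$ up to a common affine map, with constants $c_m$ and a parameter $\tau$. Up to a common factor, all $X\log v_m$ are then polynomials in $\tau$ of degree at most four. So $s$ is finite.

Since $p=q^{-2}$, Lemma 4 gives $(r,s)=(1,4)$. The type is $A_2^{(2)}$.

**Example 5.** Eliminate $z$ from $u_m=z_mv_m+\epsilon z_m^2$, $z_m=z+m$. Put
$$\mathcal A_j=\sum u_mz_m^{-j}\frac\partial{\partial u_m},\qquad\mathcal B_j=\sum z_m^{-j}\frac\partial{\partial u_m}.$$
After rescaling, $X=\partial_z$ and $Y=\partial_z+\mathcal A_1+\epsilon\mathcal B_{-1}$. Here $p=q=1$, so the equation is degenerate.

The $\mathcal A_j$ commute with one another, as do the $\mathcal B_j$, and $[\mathcal A_i,\mathcal B_j]=-\mathcal B_{i+j}$. Therefore
$$V_1=V_0+\langle\mathcal A_2-\epsilon\mathcal B_0\rangle,\qquad V_k=V_{k-1}+\langle\mathcal A_{k+1},\epsilon\mathcal B_{k-1}\rangle\quad(k\ge2).$$
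The fields $\mathcal A_j,\mathcal B_j$ are independent, as one sees from their coefficients for large $m$.

For $\epsilon=0$ we get $r=\infty$ and $\Delta\equiv1$, so the test is passed. For $\epsilon=1$ we get $\Delta(k)=2$ for all $k\ge1$, so the test fails although $\Delta$ is bounded. Neither behaviour is possible for a nondegenerate equation.

The equation with $\epsilon=1$ is equivalent to the linear equation
$$u(m,n)=(m+c_n)u(m,n-1)+(m+c_n)^2$$
with an arbitrary sequence $c_n$. The conjecture of [1] therefore does not extend to all linearizable equations.

## 5 Multi-affine equations

Let the equation be $Q(u,v,u_1,v_1)=0$, where $Q$ is an irreducible polynomial of degree one in each variable. Take for $K$ the field of rational functions. The biquadratics of two opposite edges, as in [3], are
$$G(u,v)=Q_{u_1}Q_{v_1}-QQ_{u_1v_1},\qquad\tilde G(u_1,v_1)=Q_uQ_v-QQ_{uv}.$$
Since $p=-Q_v/Q_{v_1}$ and $q=-Q_u/Q_{u_1}$, we have
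$$pq=\tilde G(u_1,v_1)/G(u,v).\tag{10}$$

**Theorem 3.**

*a) If the polynomials $G,\tilde G$ are proportional, then $r,s\le2$ and the equation passes the test.*

*b) Let $G,\tilde G$ be irreducible and of degree two in each variable. If they are proportional, then $\operatorname{gr}T$ is of type $A_1^{(1)}$. Otherwise $\operatorname{gr}T$ is free, so that $\Delta(k)\sim2^{k+2}/(k+2)$.*

**Proof.** a) If $\tilde G=\kappa G$, then (10) gives
$$\alpha_m=\frac{\kappa^m}{G(u,v)}\cdot\frac{G(u_m,v_m)}{\partial v_m/\partial v}.$$
Since $v_m$ is a linear-fractional function of $v$, the second factor is a polynomial in $v$ of degree at most two. Hence $r\le2$, and by symmetry $s\le2$.

b) We first show that $Q$, regarded on $(\mathbb P^1)^4$, cannot vanish on a product $\Gamma\times\Gamma'$ of irreducible curves in $\mathbb P^1\times\mathbb P^1$, neither of which is of the form $u=\mathrm{const}$.

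Suppose it does. At a generic point of $\Gamma$ the bilinear form $Q(u,v,\cdot,\cdot)$ is nonzero, since $Q$ is irreducible, and it vanishes on $\Gamma'$. So $\Gamma'$ is a line $v=\mathrm{const}$ or has bidegree $(1,1)$, and the same holds for $\Gamma$.

If $\Gamma'$ is a line, the form is reducible. Its determinant $-G$ then vanishes on $\Gamma$, contrary to the irreducibility of $G$. Likewise $\Gamma$ is not a line. In the remaining case, denoting the curves and their equations by the same letters,
$$Q=\Gamma(u,v)A(u_1,v_1)+B(u,v)\Gamma'(u_1,v_1)$$
with bilinear $A,B$. Then $G$ is a binary quadratic form in $\Gamma$ and $B$, and is again reducible.

Now suppose that $\lambda[X\log p]+\mu[X\log q]=0$ with $\lambda,\mu\in\mathbb C$. By Lemma 1 and (10), there is a rational function $\phi(u,v)$ such that, for fixed generic $u,u_1$,
$$(\lambda-\mu)\,d\log p+\mu\,d\log\frac{\tilde G(u_1,v_1)}{G(u,v)}=\phi(u_1,v_1)\,dv_1-\phi(u,v)\,dv.$$
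Let $E(u)$ be the residue divisor of $\phi(u,v)\,dv$ plus $2\lambda\cdot\infty$. It has complex coefficients and degree $2\lambda$. Let $\mathcal G(u),\tilde{\mathcal G}(u)$ be the zero divisors of $G(u,\cdot),\tilde G(u,\cdot)$.

The divisor of $p$ is $2\{v=\infty\}-2\{v_1=\infty\}$. Comparing residues, we find that the map $v\mapsto v_1$ carries $E(u)-\mu\mathcal G(u)$ to $E(u_1)-\mu\tilde{\mathcal G}(u_1)$. The supports of these divisors lie on finitely many fixed curves. If the divisors were nonzero, $Q$ would vanish on a product of two such curves, which we have excluded.

Thus $E=\mu\mathcal G=\mu\tilde{\mathcal G}$. Taking degrees gives $\lambda=\mu$, and moreover $\mu=0$ unless $G,\tilde G$ are proportional. The same holds for the second row. In particular both rows are nonzero and, by (3), the equation is non-resonant. So it is nondegenerate.

If $G,\tilde G$ are proportional, part a) and (9) give $r=s=2$, and Theorem 2 applies. Otherwise each row consists of two independent classes, so the matrix with all entries 1 is a Cartan matrix of the equation. Then $J=0$ by Theorem 1 and (K1), and Witt's formula gives the asymptotics. ∎

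**Corollary of Theorem 3.** *All equations of the ABS list [3], and all irreducible members of Viallet's family $Q_5$ [14], pass the test in both directions. The test ring of a generic multi-affine equation is free.*

**Proof.** The listed polynomials are invariant up to sign under exchange of opposite edges, so $G=\tilde G$. The conditions for freeness in b) are open, and they hold for generic $Q_4$ after replacing $v_1$ by $v_1+1$. ∎

## 6 Equations of the form $u_{1,1}+au=g(u_1+b\bar u_1)$

Let $a,b$ be nonzero constants. The classes of [1] and [2] correspond to $a=b=-1$ and $a=b=1$. On two rows the equation is
$$\xi=g(\eta),\qquad\xi=u_1+av,\quad\eta=v_1+bu.\tag{11}$$
Regard $x=g'(\eta)$ as a function of $\xi$, and write $x'=dx/d\xi$. Then $p=a/x$ and $q=bx$. Exchanging the rows exchanges $a$ with $b$, $\xi$ with $\eta$, and $x$ with $y=1/x$.

The following theorem assumes no nondegeneracy.

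**Theorem 4.** *Equation (11) passes the test if and only if one of the following holds:*

*i) $g$ is linear-fractional;*

*ii) $ab=\pm1$, and $e^{\lambda g(\eta)}$ is a linear-fractional function of $e^{a\lambda\eta}$ for some $\lambda\ne0$.*

*A nonlinear equation of this list has type $A_1^{(1)}$ unless $x'=\epsilon(x-a)$ or $x'=\epsilon(x-1/b)$ with constant $\epsilon$. In those two cases $\dim T\le4$.*

**Proof.** *Sufficiency.* We have $\alpha_m\beta_m=(ab)^m$. Hence $\alpha_m\,\partial/\partial v=(ab)^m\,\partial/\partial v_m$ as vector fields on the line where all $u_j$ are fixed.

In case i) each $v_m$ is linear-fractional in $v$. In case ii) each $e^{a\lambda v_m}$ is linear-fractional in $e^{a\lambda v}$. In both cases these vector fields lie in one copy of $\mathfrak{sl}_2$, so $r\le2$. The same argument with $u_m$ or $e^{\lambda u_m}$ gives $s\le2$.

*Reduction to an ODE.* For necessity we may assume that $x$ is nonconstant. It suffices to prove that
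$$x'^2=\lambda^2(x^2+a^2)+\nu x,\qquad\lambda(a^2b^2-1)=0\tag{12}$$
with constants $\lambda,\nu$. Indeed, (12) gives the Schwarzian derivative
$$\{\eta,\xi\}=\frac{x'^2-2xx''}{2x^2}=\frac{\lambda^2}2\Big(\frac{a^2}{x^2}-1\Big).$$
For $\lambda=0$ this is i). For $\lambda\ne0$ it says that $\{e^{a\lambda\eta},\xi\}=\{e^{\lambda\xi},\xi\}$, which is ii).

Take for $K$ the field of functions of the independent variables $\xi_m$. As in Lemma 1, $\phi\in K$ is constant if $cD\phi-\phi$ and $c\ne0$ depend only on $\xi$. So the equation is non-resonant.

Since $pq$ is constant, each row consists of two opposite classes. From $X\log q=ax'/x$ and $Y\log q=bx'$ we see that the first row vanishes exactly when $x'=\epsilon(x-a)$, and the second exactly when $x'=\epsilon(x-1/b)$.

*The nondegenerate case.* If the test is passed, Theorem 2 and (9) give $r=s=2$. Thus all $\alpha_m$ solve one equation
$$X^3\alpha=\gamma_2X^2\alpha+\gamma_1X\alpha,$$
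which has no term without derivatives because $\alpha_0=1$.

By Lemma 2, the coefficients can be computed from $\alpha_0,\alpha_1,\alpha_2$, so they depend only on $\xi,\xi_1$. They can also be computed from $\alpha_{-2},\alpha_{-1},\alpha_0$, so they depend only on $\xi_{-2},\xi_{-1}$. Hence they are constant.

The Wronskian of $\alpha_1,\alpha_2,\alpha_3$ equals $(pq)^3DW_2$. Liouville's formula therefore gives
$$\gamma_2=X\log W_2=X\log DW_2=p\gamma_2,$$
so $\gamma_2=0$.

Put $\gamma_1=a^2\lambda^2$. Substituting $\alpha_1=bx$ and $\alpha_{-1}=y_{-1}/b$, we obtain
$$x'''=\lambda^2x',\qquad y_{\eta\eta\eta}=a^2\lambda^2y_\eta.$$
The first equation integrates to $x'^2=\lambda^2x^2+\nu x+\mu$. Since $y_\eta=-x'/x$, this means $y_\eta^2=\lambda^2+\nu y+\mu y^2$. The second equation then forces $\mu=a^2\lambda^2$.

Exchanging the rows gives likewise $y_\eta^2=\tilde\lambda^2(y^2+b^2)+\tilde\nu y$. Thus $\tilde\lambda^2=a^2\lambda^2$ and $\lambda^2=b^2\tilde\lambda^2$, which proves (12).

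*The degenerate case.* By symmetry and a scaling of $u$, we may assume $x'=x-a$. Then $x=a+ce^\xi$ with $c\ne0$. Put $\kappa=ab$. If $\kappa^2=1$, then (12) holds with $\lambda=1$. We show that the test fails if $\kappa^2\ne1$.

Put $t=e^{-av}$. The function $e^{\xi-a\eta}/x$ is constant, so $\partial t_1/\partial t=\mathrm{const}\cdot e^{\kappa u-u_1}$. Hence $t_m=P_m(t+S_m)$, where $P_m,S_m$ depend only on the $u_j$ and
$$P_0=1,\qquad S_0=0,\qquad P_{m+1}/P_m=\mathrm{const}\cdot e^{\kappa u_m-u_{m+1}}.$$
It follows that $\alpha_m=\kappa^m(1+S_m/t)$. The relation $\alpha_{m+1}=q_m\alpha_m$ then gives
$$\sigma_m:=S_{m+1}-S_m=\frac ca\,\frac{e^{u_{m+1}}}{P_m}.$$
Thus $Y=R+t^{-1}B$, where
$$R=\sum\kappa^m\frac\partial{\partial u_m},\qquad B=\sum\kappa^mS_m\frac\partial{\partial u_m}$$
both commute with $X$. In particular $[X,Y]=at^{-1}B$ and $r=1$. For $\kappa^2=1$, together with $s\le2$, this gives $\dim T\le4$.

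Put $B_1=[R,B]$, $B_2=[R,B_1]$ and $B_3=[B,B_1]$. Then
$$V_1=\langle X,R,B\rangle,\qquad V_2=V_1+\langle B_1\rangle,\qquad V_3=V_2+\langle B_2+t^{-1}B_3\rangle.$$
For a vector field $Z$ set $\delta_m(Z)=\kappa^{-m-1}Zu_{m+1}-\kappa^{-m}Zu_m$. For $m\ge0$ we have
$$Z\log\sigma_m=\kappa^{m+1}\big(Zu+\delta_m(Z)\big)+\sum_{i=0}^{m-1}(\kappa^{m+1}+\kappa^{i+1})\delta_i(Z).$$
Also $\delta_m([Z,Z'])=Z\delta_m(Z')-Z'\delta_m(Z)$, and $\delta_m$ vanishes on $X$ and $R$. Consequently, on $B,B_1,B_2,B_3$ the quantity $\delta_m/\sigma_m$ takes the values
$$1,\qquad\kappa^{m+1},\qquad\kappa^{2m+2},\qquad\sum_{i=0}^{m-1}(\kappa^{2m+2}-\kappa^{2i+2})\sigma_i.$$

Let $\kappa^2\ne1$. The last expression depends on $u_m$, while the coefficients of a linear relation involve only finitely many variables. The first three sequences are linearly independent. So $X,R,B,B_1,B_2,B_3$ are independent.

Hence $V_3\ne V_2$ and $[X,V_3]\not\subset V_3$. In $M=L/J$, the equality $r=1$ gives $M_{3,1}=M_{2,2}=0$. We conclude that $M_{1,3}\ne0$ and $M_{2,3}\ne0$.

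The second row is nonzero because $\kappa\ne1$, so we can take $(c_{21},c_{22})=(-2,2)$. The operator $F_2$ kills $M_{1,3}$ by (4), and it kills $M_{2,3}$ because $M_{2,2}=0$. The weights of $h_2$ on these spaces are $4$ and $2$. By (4), $M_{1,j}$ and $M_{2,j}$ are nonzero for all $j\ge3$. Thus $\Delta(k)\ge2$ for all $k\ge3$, and the test fails. ∎

For $a=b=-1$ we recover the list of [1]. Its family iii3), whose ring was left open there, is nondegenerate. It therefore has $\Delta(2k)=1$ and $\Delta(2k+1)=2$.

## 7 Conclusions

For nondegenerate equations (1), the algebraic test is equivalent to the finite condition $rs\le4$. An equation passing it has one of six growth functions, and for an equation failing it $\Delta(k)$ tends to infinity. Five of the six functions occur in Sections 4–6. We have no example of type $G_2$.

For degenerate equations the condition $rs\le4$ remains sufficient, but we have obtained a full classification only within the class of Section 6. The conjecture of [1] is confirmed for the ABS list, for $Q_5$ and for the discrete Tzitzeica equation. For general S-integrable equations it remains open. In the nondegenerate case, Theorem 2 reduces it to showing that $\dim V_k$ grows less than quadratically.
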